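\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\Loc}{\mathrm{C}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nul}{\mathrm{nul}}
\newcommand{\avind}{\overline{\ind}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Closed geodesics on non-compact homotopy spheres]{On closed geodesics in non-compact manifolds\\ with the homotopy type of a sphere}
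\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete Riemannian manifold that is homotopy equivalent to a sphere of dimension at least two has infinitely many closed geodesics, provided it has no close conjugate points at infinity and can be pushed into a compact domain with arbitrarily little stretching. As a consequence, every asymptotically flat 3-manifold not diffeomorphic to $\R^3$ has infinitely many closed geodesics, and a static black hole has infinitely many periodic light rays. The proof combines the index bound of Asselle and Mazzucchelli with the doubling argument recently introduced for closed spheres.
\end{abstract}

\maketitle

\section{Introduction}

Every closed Riemannian manifold of dimension at least two is expected to carry infinitely many closed geodesics (here and below, counted by their images). Gromoll and Meyer \cite{GM} proved this for simply connected manifolds whose free loop space has unbounded Betti numbers. By the work of Vigu\'e-Poirrier and Sullivan \cite{VS}, that hypothesis holds whenever the rational cohomology ring needs two or more generators. Spheres are the basic case that escapes this criterion. The 2-sphere was settled by Bangert \cite{Ba93}, Franks \cite{Fr} and Hingston \cite{Hi}. Higher dimensions remained open until the 2026 preprint \cite{OAI} of OpenAI, which Chen, Deng and Zhang \cite{CDZ} extended to the simply connected compact rank-one symmetric spaces.

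On a non-compact manifold, minimax sequences can drift to infinity. The first existence results in this setting are due to Thorbergsson \cite{Tho} and Bangert \cite{Ba80}. Benci and Giannoni \cite{BG} restored compactness by penalizing the base point of the loops. Asselle and Mazzucchelli \cite{AM} showed that, under condition (a) below, the spurious critical points created by this penalization only affect homology in degrees up to the dimension of the manifold. They deduced the following statement \cite[Theorem~1.2]{AM}: a complete connected manifold satisfying (a), whose free loop space has unbounded Betti numbers over some field in degrees above the dimension, has infinitely many closed geodesics.

That theorem says nothing about manifolds with the homotopy type of a sphere, such as $\R\times S^k$ or $\mathrm{T}^*S^k$. The proofs in \cite{OAI,CDZ} do not cover them either, since they rely on the Palais-Smale condition and on the string topology of a closed manifold. To our knowledge, the problem was open already for $\R\times S^2$ with two asymptotically flat ends. We solve it under the following two conditions, the first of which is taken from \cite{AM}.

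\begin{defn}\label{d:main}
Let $(M,g)$ be a complete connected Riemannian manifold.
\begin{itemize}
\item[(a)] It is \textbf{without close conjugate points at infinity} if, for each $\ell>0$, some compact set $K_\ell$ has the property that geodesic arcs of length at most $\ell$ in $M\setminus K_\ell$ contain no pair of conjugate points.
\item[(b)] It is \textbf{almost retractable} if, for each $\lambda>1$, there are a compact domain $D\subset M$ with smooth boundary and a smooth homotopy $h_t:M\to M$ with $h_0=\mathrm{id}$, $h_1(M)\subset D$, $h_t(D)\subset D$ and $\|\diff h_t\|\leq\lambda$.
\end{itemize}
\end{defn}

Condition (a) holds when the limit superior of the sectional curvature at infinity is non-positive \cite[Proposition~2.2]{AM}. Condition (b) holds when $M$ has \textbf{flaring ends}. By this we mean that the complement of a compact set is a product $(0,\infty)\times\Sigma$, with $\Sigma$ closed, on which the ratio of $g$ to a metric $\diff s^2+g_s$ tends uniformly to $1$ as $s\to\infty$, for some non-decreasing family $g_s$ of metrics on $\Sigma$. Indeed, one can take $D=\{s\leq s_0+1\}$ with $s_0$ large, and let $h_t$ replace $s$ by $(1-t)s+t\chi(s)$, where $\chi(s)=s$ for $s\leq s_0$, $0\leq\chi'\leq1$ and $\chi\leq s_0+1$. Asymptotically flat, conical and hyperbolic ends are flaring, and no decay rate is needed. So are ends with circle fibers of bounded length, like that of the Taub-NUT metric, along which the Palais-Smale condition can fail.

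\begin{thm}\label{t:sphere}
Let $(M,g)$ be a complete, almost retractable Riemannian manifold without close conjugate points at infinity. If $M$ is homotopy equivalent to $S^k$ for some $k\geq2$, then it has infinitely many closed geodesics.
\end{thm}

Condition (a) cannot be dropped: a warped product $\R\times S^k$ whose radius has positive derivative and stays between two positive constants satisfies (b) and has no closed geodesic. We do not know whether (b) can be dropped. The theorem also applies to closed $M$, but for the standard sphere it is then the result of \cite{OAI}; our contribution is the non-compact case. In dimension three it leads to a complete answer for spherical ends.

\begin{thm}\label{t:three}
Let $(M,g)$ be a complete, connected, non-compact Riemannian 3-manifold without close conjugate points at infinity, with flaring ends whose cross-sections are 2-spheres. If $M$ is not diffeomorphic to $\R^3$, then it has infinitely many closed geodesics.
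\end{thm}

Theorem~\ref{t:three} applies to the optical metric of a static black hole. Periodic light rays around black holes are known to exist under axial symmetry \cite{CH}. The next statement needs neither a spatial symmetry nor a field equation.

\begin{cor}\label{c:light}
Let $(N,h)$ be a complete connected Riemannian 3-manifold whose boundary is a non-empty finite union of 2-spheres. Assume that, outside a compact set, $N$ consists of finitely many (at least one) ends on which $h$ tends to the Euclidean metric in $C^2$. Let $u:N\to[0,\infty)$ be smooth, vanish exactly on $\partial N$, have $|\diff u|$ positive and locally constant on $\partial N$, and tend to $1$ in $C^2$ at infinity. Then infinitely many closed curves in the interior of $N$ are traced by light rays of the spacetime $-u^2\diff t^2+h$.
\end{cor}

The outline of the proof of Theorem~\ref{t:sphere} comes from \cite{OAI}. One counts the reflection-equivariant classes that are alive at a given length and die later, shows that the count is bounded, and shows that doubling the length makes it grow. The classes of Proposition~\ref{p:round} and the cut-and-join idea of Proposition~\ref{p:based} also come from \cite{OAI}, which builds on \cite{GH,HR}. The use of based loops followed by a Mayer-Vietoris argument comes from \cite{CDZ}. We use no result of \cite{OAI,CDZ} without proof.

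Three ingredients are new. First, the idea of \cite{AM} confines everything that happens at infinity to low degrees, and we prove a doubling inequality that is insensitive to those degrees, even if the homology there is infinite dimensional. Second, we cut loops by means of a map to $S^k$, so that Poincar\'e duality on $M$ is not needed. Third, we prove an \emph{equivariant} filling estimate directly, which replaces the finite-cut estimates of \cite{OAI,CDZ}.

\section{Preliminaries}

Throughout this section, $(M,g)$ is as in Theorem~\ref{t:sphere} and $n=\dim(M)$. Homology and cohomology have coefficients in $\F=\Z/2$.

\subsection{Symmetries of the loop space}

Let $\Lambda=W^{1,2}(\R/\Z,M)$, and identify $M$ with the constant loops. We write $L$ for the length, $E(\gamma)=\int_0^1|\dot\gamma|^2\diff t$ for the energy, and
\[X_a=\{E<a^2\},\qquad 0\leq a\leq\infty.\]
The involutions $r\gamma(t)=\gamma(-t)$ and $\tau\gamma(t)=\gamma(t+\frac12)$ generate a group $G\cong\Z/2\times\Z/2$. We set $R=\{1,r\}$. We have $\Hom^*(BG)=\F[v,w]$, where $v$ and $w$ are the characters with kernels $R$ and $\{1,\tau\}$ respectively. Equivariant (co)homology is that of the Borel construction, and superscripts such as $X^r$ denote fixed sets.

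A loop fixed by $r$ is a path followed by its reverse. By shrinking the path we see that, for $a>0$, the inclusion $M\subset X_a^r$ is a homotopy equivalence. The same holds for $X_a^{r\tau}$ and $X_a^G$. We set
\[B_j(a)=\Hom^R_j(X_a,X_a^r)\cong\Hom^R_j(X_a,M),\]
and denote by $B^j(a)$ the dual cohomology group. The inclusion $X_a\subset\{L<a\}$ is a weak homotopy equivalence, by reparametrization \cite{An}. Hence $B_j(a)$ can also be computed with length sublevels.

For every $G$-pair there is the Gysin sequence
\begin{equation}\label{e:gysin}
\cdots\to\Hom_G^{j-1}\xrightarrow{\ v\ }\Hom_G^j\xrightarrow{\ \res\ }\Hom_R^j\xrightarrow{\ \tr\ }\Hom_G^j\xrightarrow{\ v\ }\Hom_G^{j+1}\to\cdots,
\end{equation}
in which the transfer satisfies $\tr(x\cdot\res\,y)=\tr(x)\,y$. The evaluation $\gamma\mapsto\gamma(0)$ is $R$-invariant. We denote by $e\in\Hom_R^k(\Lambda)$ the pull-back of the generator of $\Hom^k(M)$.

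\subsection{The penalized energy}

Fix a decreasing sequence of smooth proper functions $f_\alpha:M\to[0,\infty)$ whose supports leave every compact set. To retain the $G$-symmetry, we penalize two points of the loop:
\[E_\alpha(\gamma)=E(\gamma)+f_\alpha(\gamma(0))+f_\alpha(\gamma(\tfrac12)).\]
The sets $Y_b=Y_{b,\alpha}=\{E_\alpha<b^2\}$ increase with $\alpha$, and their union is $X_b$. For $b<\infty$, the loops of $Y_b$ stay in a compact subset of $M$. We may therefore replace $Y_b$ by its finite dimensional $G$-invariant model of broken geodesics \cite[\S16]{Mi}. In this model $E_\alpha$ is smooth, has compact closed sublevel sets below $b^2$, and has the same critical points, indices and nullities. The next lemma is the two-point version of \cite[Lemma~2.1]{AM}.

\begin{lem}\label{l:index}
Given $b<\infty$, for all large $\alpha$ every critical point $\gamma\in Y_b$ of $E_\alpha$ either is a non-constant closed geodesic near which $E_\alpha=E$, or satisfies $\ind(\gamma)+\nul(\gamma)\leq2n$.
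\end{lem}

\begin{proof}
Take $\alpha$ so large that $\mathrm{supp}(f_\alpha)$ has distance more than $b$ from $K_b$. If neither $\gamma(0)$ nor $\gamma(\frac12)$ lies in $\mathrm{supp}(f_\alpha)$, then $E_\alpha=E$ near $\gamma$, and $\gamma$ is a closed geodesic or a constant. Otherwise $\gamma$ avoids $K_b$. Thus, unless the first alternative holds, the two halves of $\gamma$ are geodesic arcs without conjugate points. The Hessian is then positive definite on the vector fields vanishing at $0$ and $\frac12$, which form a subspace of codimension $2n$.
\end{proof}

\subsection{Iterated closed geodesics}\label{ss:iterates}

In this subsection we assume that $M$ has only finitely many closed geodesics, and we let $\gamma_1,\dots,\gamma_N$ be prime representatives. We denote by $\Loc_*(\gamma_i^m)$ the local homology of the critical circle of the iterate $\gamma_i^m$. It is concentrated in degrees between $\ind(\gamma_i^m)$ and $\ind(\gamma_i^m)+\nul(\gamma_i^m)$. By Bott's iteration theory \cite{Bo} and by \cite{GM} (see \cite[Section~2.3]{AM}), there are average indices $\avind(\gamma_i)\geq0$ such that
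\begin{gather}
m\,\avind(\gamma_i)-n\leq\ind(\gamma_i^m)\leq\ind(\gamma_i^m)+\nul(\gamma_i^m)\leq m\,\avind(\gamma_i)+n,\label{e:bott}\\
\sup_{i,m}\dim\Loc_*(\gamma_i^m)<\infty.\label{e:GM}
\end{gather}
We call $\gamma_i^m$ \textbf{positive} when $\avind(\gamma_i)>0$, and we denote by $\LL$ the discrete set of lengths of the positive iterates. For $0\leq a<b$, the groups $B_j(a,b)=\Hom_j^R(X_b,X_a\cup X_b^r)$ fit in the exact sequence
\begin{equation}\label{e:triple}
\cdots\to B_j(a)\to B_j(b)\to B_j(a,b)\to B_{j-1}(a)\to\cdots.
\end{equation}

\begin{lem}\label{l:morse}
Let $0\leq a<b<\infty$ with $a,b\notin\LL$, and let $j>2n+1$.
\begin{itemize}
\item[(i)] $\dim B_j(a,b)\leq\sum\dim\Loc_j(\gamma_i^m)$, where the sum runs over the positive iterates with length in $(a,b)$.
\item[(ii)] If $(a,b)$ contains at most one point of $\LL$, then the cap product with $e$ is the zero map $B_{j+k}(a,b)\to B_j(a,b)$.
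\end{itemize}
Moreover, for every $b\in(0,\infty)$:
\begin{itemize}
\item[(iii)] $\Hom_G^j(X_b,X_b^\tau)=0$ for all sufficiently large $j$.
\end{itemize}
\end{lem}

\begin{proof}
Homology commutes with increasing open unions. It is therefore enough to prove (i) and (ii) for the penalized sublevel sets with $\alpha$ large, after slightly lowering $b$, and $a$ if $a>0$, to regular values.

By Lemma~\ref{l:index} and \eqref{e:bott}, every critical point other than the positive iterates has $\ind+\nul\leq2n$. These critical points form a compact set, disjoint from the critical circles of the positive iterates. Invariant Morse functions are dense \cite{Wa}. Hence a $C^2$-small invariant perturbation near that set replaces it by non-degenerate critical points of index at most $2n$, whose values are not squares of points of $\LL$. Crossing such a point attaches equivariant cells of dimension at most $2n$. Relative to the fixed set of $r$ the action of $R$ is free, so these cells contribute nothing in degrees above $2n$.

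A non-constant geodesic is never a time shift of its own reverse. Thus $r$ exchanges the two critical circles of $\gamma_i^m$ and of its reverse, which together contribute $\Loc_*(\gamma_i^m)$. This proves (i). In the situation of (ii), the inclusions identify $B_j(a,b)$, for all $j>2n+1$, with the sum of these local groups. They can be computed in disjoint tubular neighborhoods of the circles, where $e$ vanishes because $k\geq2$. This proves (ii).

For (iii), put $X=X_b$ and $S=X^\tau\cup X^r\cup X^{r\tau}$. Any two of these three sets meet in $X^G$, and $X^G$ is homotopy equivalent to $X^r$ and to $X^{r\tau}$ via the inclusions. Hence $X^\tau\subset S$ is a homology isomorphism. By Lemma~\ref{l:index}, $\ind+\nul$ is bounded on the critical points in $Y_b$ by some $J$ independent of $\alpha$. A $G$-invariant perturbation shows that $Y_b$, with $b$ again slightly lowered, is $G$-homotopy equivalent to a $G$-complex of dimension at most $J$. As $G$ acts freely outside $S$, we get $\Hom_j^G(Y_b,Y_b\cap S)=0$ for $j>J$. We conclude by letting $\alpha\to\infty$.
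\end{proof}

\subsection{The equivariant cohomology of the loop space}

We set $i_l=(2l-1)(k-1)$ for $l\geq1$.

\begin{prop}\label{p:round}
There are classes $\beta_l\in\Hom_G^{i_l}(\Lambda,M)$, for $l\geq1$, such that:
\begin{itemize}
\item[(i)] $\res\,\beta_l\neq0$, and $B^*(\infty)$ is spanned by the classes $w^s\res\,\beta_l$ and $e\,w^s\res\,\beta_l$, with $l\geq1$ and $0\leq s<k$;
\item[(ii)] if $l$ is even, then $e\cdot\res\,\beta_l$ lies in the image of $\res$;
\item[(iii)] if $l$ is odd, then $v^{k+1}\beta_l=0$.
\end{itemize}
\end{prop}

\begin{proof}
A homotopy equivalence $M\to S^k$ induces a $G$-homotopy equivalence of the pairs $(\Lambda,M)$, so we may take $M$ to be the unit sphere. The energy is then Morse-Bott. The $l$-fold great circles form a critical manifold $V_l$ of index $i_l$, which we identify with the space of orthonormal pairs $(x,\xi)$ in $\R^{k+1}$.

Let $S_l=\{E\leq(2\pi l)^2\}$. The group $\Hom_G^*(S_l,S_{l-1})$ is a free $\Hom_G^*(V_l)$-module on the Thom class of the negative bundle, and likewise for $R$. Hence $\Hom^j_G(\Lambda,S_l)=0$ for $j<i_{l+1}=i_l+2k-2$. Since $2k-2\geq2$, the Thom class extends uniquely to a generator $\beta_l$ of $\Hom_G^{i_l}(\Lambda,S_{l-1})$. We use the same name for its image in $\Hom_G^{i_l}(\Lambda,M)$. The energy of the round sphere is perfect over $\F$ \cite{Zi}, so $\beta_l$ has non-zero image in the ordinary cohomology $\Hom^*(\Lambda,M)$.

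The quotient $V_l/R$ is the projectivized tangent bundle of $S^k$. Its cohomology has the basis $w^s$, $e\,w^s$, with $0\leq s<k$. Thus the classes in (i) with a given $l$ restrict to a basis of $\Hom_R^*(S_l,S_{l-1})$. In each degree, descending induction on $l$ now proves (i).

For the remaining points we use the following observation.
\begin{itemize}
\item[($*$)] If $\zeta\in\Hom_G^j(\Lambda)$, with $j\leq2k-2$, vanishes on $V_l$ and in ordinary cohomology, then $\zeta\beta_l=0$ in $\Hom_G^*(\Lambda,S_{l-1})$.
\end{itemize}
Indeed, $\zeta\beta_l$ vanishes on $S_l$, so it comes from $\Hom_G^{i_l+j}(\Lambda,S_l)$. This group is zero or spanned by $\beta_{l+1}$, and $\zeta\beta_l$ vanishes in ordinary cohomology while $\beta_{l+1}$ does not.

Let $l$ be even. Then $\tau$ acts trivially on $V_l$, so $e|_{V_l}$ lies in the image of $\res$, and $\tr(e)$ vanishes on $V_l$. In ordinary cohomology, $\tr(e)$ becomes $e+\tau^*e=0$. By ($*$) we get $\tr(e\cdot\res\,\beta_l)=\tr(e)\beta_l=0$, which gives (ii) by \eqref{e:gysin}.

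Let $l$ be odd. Then $V_l/G$ is the manifold of pairs of orthogonal lines in $\R^{k+1}$, and the first Stiefel-Whitney classes of the two lines are $v$ and $v+w$. Therefore $v^{k+1}$ vanishes on $V_l$. If $k\geq3$, then (iii) follows from ($*$).

If $k=2$, the orthogonal complement of the two lines has rank one, so the class $q=v^2+v(v+w)+(v+w)^2=v^2+vw+w^2$ vanishes on $V_l$. By ($*$), $q\beta_l=0$. The class $v^3\beta_l$ comes from some $z\in\Hom_G^{i_l+3}(\Lambda,S_l)$. Since $i_l+3<i_{l+2}$, the class $z$ is determined by its restriction $z'$ to the group
\[\Hom_G^*(S_{l+1},S_l)\cong\Hom^*(V_{l+1}/R)\otimes\F[v].\]
This group has no $v$-torsion, whereas $\Hom_G^*(S_l,S_{l-1})$ is finite dimensional. The connecting map between them thus vanishes, and $\Hom_G^*(S_{l+1},S_l)$ injects into $\Hom_G^*(S_{l+1},S_{l-1})$. From $q\,v^3\beta_l=0$ we obtain $qz'=0$. As $q$ is monic in $v$, it follows that $z'=0$, and so $v^3\beta_l=0$.
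\end{proof}

\subsection{Filling cycles of based loops}\label{ss:based}

Let $D$ be a compact Riemannian manifold, possibly with boundary, that is homotopy equivalent to $S^k$. Let $\Omega$ be the space of $W^{1,2}$-loops in $D$ based at an interior point $q$, and set $\Omega_a=\Omega\cap\{L<a\}$. We put $d=k-1$. The Pontryagin ring $\Hom_*(\Omega)$ is $\F[u]$, with $\deg u=d$.

Let $c_m$ be the infimum of the numbers $a$ such that $u^m$ comes from $\Hom_*(\Omega_a)$. Concatenation gives $c_{m+m'}\leq c_m+c_{m'}$, and therefore
\begin{equation}\label{e:rho}
\rho:=\lim_{m\to\infty}\frac{c_m}{md}=\inf_{m\geq1}\frac{c_m}{md}.
\end{equation}
We have $\rho>0$. Indeed, a smooth homotopy equivalence $D\to S^k$ is Lipschitz, and on the round sphere the based loops of length less than $a$ have no homology in degrees above a linear function of $a$.

\begin{prop}\label{p:based}
There is a constant $C$ such that, for every $a$, each class of $\Hom_*(\Omega_a)$ that vanishes in $\Hom_*(\Omega)$ already vanishes in $\Hom_*(\Omega_{a+C})$.
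\end{prop}

\begin{proof}
\emph{Degree zero} (compare \cite{NR}). Let $\delta$ exceed the diameter of $D$. By compactness and simple connectivity, the loops of length at most $2\delta+1$ can be contracted through loops of uniformly bounded length. In a longer loop, we can therefore replace the initial arc of length $\delta+1$ by an arc of length less than $\delta$, through a homotopy that adds a bounded amount of length. Repeating this, we find $C_0$ such that every loop in $\Omega_a$ can be contracted in $\Omega_{a+C_0}$, for every $a$.

\emph{The cutting construction.} Consider a class in $\Hom_j(\Omega_a)$ with $j\geq1$. Choose $m$ with
\[p:=(m-1)d<j\leq md.\]
By Thom's theorem \cite{Th}, our class is represented by a family of loops $x_\xi\in\Omega_a$, with $\xi$ in a closed $j$-manifold $P$. Likewise $u^m$ is represented by a family $y_\eta\in\Omega_{c_m+1}$, with $\eta$ in a closed $md$-manifold $Q$. We may assume that $x_\xi(t)$ and $y_\eta(s)$ are smooth in both variables.

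Fix smooth homotopy inverses $\phi:D\to S^k$ and $\psi:S^k\to D$. Set $\phi'=A\circ\phi$, where $A\in\mathrm{SO}(k+1)$ does not fix $\phi(q)$. Smooth homotopies from the identity to $\psi\phi$ and to $\psi\phi'$ provide paths $\sigma(z)$ from $z$ to $\psi\phi(z)$, and $\sigma'(z)$ from $z$ to $\psi\phi'(z)$. Their lengths are at most $\kappa/2$, with $\kappa$ independent of $z$ and $A$. For generic $A$, transversality implies that
\[W=\big\{(\xi,\eta,t,s)\in P\times Q\times[0,1]^2\ \big|\ \phi(x_\xi(t))=\phi'(y_\eta(s))\big\}\]
is a compact manifold of dimension $j+p+1$. It misses the corners of the square. Its boundary consists of two copies of $P\times Q'$, at $t=0,1$, and two copies of $P'\times Q$, at $s=0,1$, where
\[Q'=\{(\eta,s)\,|\,\phi'(y_\eta(s))=\phi(q)\},\qquad P'=\{(\xi,t)\,|\,\phi(x_\xi(t))=\phi'(q)\}\]
are closed manifolds of dimensions $p$ and $j-d$.

At a point of $W$, the path $\omega=\sigma(x_\xi(t))\,\sigma'(y_\eta(s))^{-1}$ joins $x_\xi(t)$ to $y_\eta(s)$. We define continuous maps $\Theta,\Gamma:W\to\Omega$ by
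\[\Theta=x_\xi|_{[0,t]}\cdot\omega\cdot y_\eta|_{[s,1]},\qquad\Gamma=y_\eta|_{[0,s]}\cdot\omega^{-1}\cdot x_\xi|_{[t,1]},\]
where each of the three pieces takes a third of the time. Then
\[L(\Theta)+L(\Gamma)\leq L(x_\xi)+L(y_\eta)+2\kappa.\]
Since $c_m\leq c_{m-1}+c_1$, the map $\Gamma$ sends the open set $W_0=\{L(\Theta)>c_{m-1}-1\}$ into $\Omega_{a+C_1}$, where $C_1=c_1+2\kappa+2$.

The generator of $\Hom^p(\Omega)$ vanishes on $\Omega_{c_{m-1}}$, so it lifts to a class $\theta\in\Hom^p(\Omega,\Omega_{c_{m-1}})$. The pull-back $\Theta^*\theta$ defines a compactly supported class on $W_0$. Its Poincar\'e dual lies in $\Hom_{j+1}(W_0,\partial W_0)$, and the boundary of this dual is a sum of four classes of degree $j$, one for each side of the square. The images of these four classes under $\Gamma$ add up to zero in $\Hom_j(\Omega_{a+C_1})$.

\emph{The sides $t=1$ and $s=0$.} On these parts of $\partial W_0$, the map $\Gamma$ factors through an open subset of $Q'$ and of $P'$ respectively, which is mapped into $\Omega_{a+C_1}$. Both manifolds have dimension less than $j$, so the two classes vanish.

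\emph{The side $s=1$.} Here $\Theta$ does not depend on $\eta$. The class is thus the product of $[Q]$ with a class of degree $j-md\leq0$ on an open subset of $P'$. Its image is zero if $j<md$. Otherwise it is a sum of families $y\cdot\epsilon$, where each $\epsilon$ is a single loop of length less than $a+2\kappa+1-c_{m-1}$. Contracting these loops, we see that the image is a multiple of $[y]$ in $\Hom_j(\Omega_{a+C_1+C_0})$.

\emph{The side $t=0$.} Here $\Theta$ does not depend on $\xi$. In the same way, the image is a sum of families $\epsilon\cdot x$ with $L(\epsilon)<C_1$. In $\Hom_j(\Omega_{a+C_1+C_0})$ it equals $\nu[x]$, where $\nu=\langle\theta,\Theta_*[Q']\rangle$.

We claim that $\nu=1$. Let $\mathcal P$ be the space of pairs formed by a point $o\in S^k$ and a path from $\psi(o)$ to $q$. It is weakly contractible and fibers over $S^k$. Let $F_0$ and $F_1$ be the fibers over $\phi'(q)$ and $\phi(q)$. The map
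\[Q\times[0,1]\to\mathcal P,\qquad(\eta,s)\mapsto\big(\phi'(y_\eta(s)),\ \sigma'(y_\eta(s))^{-1}\cdot y_\eta|_{[s,1]}\big)\]
defines a class in $\Hom_{md+1}(\mathcal P,F_0)$. This class is non-zero, because its boundary corresponds to $u^m$. Intersection with $F_1$ is an isomorphism $\Hom_{md+1}(\mathcal P,F_0)\to\Hom_p(F_1)$, as in the Wang sequence. It sends our class to $\Theta_*[Q']$, up to concatenation with the fixed path $\sigma(q)$. Hence $\Theta_*[Q']=u^{m-1}$ and $\nu=1$.

Altogether, in $\Hom_j(\Omega_{a+C_1+C_0})$ the class $[x]$ is either zero or equal to $[y]$. If $[x]$ vanishes in $\Hom_j(\Omega)$, only the first case can occur.
\end{proof}

\subsection{Filling equivariant cycles}

The next statement is the only place where almost retractability is used.

\begin{prop}\label{p:filling}
For every $\lambda>1$ there are $\rho>0$ and $C>0$ such that, for all $j$ and all $a>0$:
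\begin{itemize}
\item[(i)] each class of $B_j(a)$ that vanishes in $B_j(\infty)$ vanishes in $B_j(\lambda a+C)$;
\item[(ii)] the map $B_j(a)\to B_j(\infty)$ is zero if $a<\rho j/\lambda-C$, and is surjective if $a>\lambda\rho j+C$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mu=\sqrt\lambda$, and take $D$ and $h_t$ as in Definition~\ref{d:main}(b) for the constant $\mu$. The inclusion $D\subset M$ is a homotopy equivalence, so Section~\ref{ss:based} applies to $D$. Let $\rho$ be given by \eqref{e:rho}. For an $R$-space $Z$ with an invariant length function, write $Z_a=\{L<a\}$ and consider the following two properties.
\begin{itemize}
\item[(A)] For some $C$, the map $\Hom_j^R(Z_a,Z_a^r)\to\Hom_j^R(Z_{a+C},Z_{a+C}^r)$ is zero whenever $\rho j>a+C$.
\item[(B)] For some $C$, the map $\Hom_j^R(Z,Z_a)\to\Hom_j^R(Z,Z_{a+C})$ is zero whenever $a>\mu\rho j+C$.
\end{itemize}

\emph{Step 1: a model for the chains of $\Omega$.} Let $\mathcal C$ be the normalized singular chain complex of $\Omega$, filtered by the subcomplexes of the sets $\Omega_a$. Let $\mathcal H=\F[u]$, with zero differential and with $u^m$ placed at level $c_m$. We call a linear map \emph{bounded} if it raises the level by at most a constant. We obtain a bounded chain map $\iota:\mathcal H\to\mathcal C$ by choosing a representative of $u^m$ in $\Omega_{c_m+1}$.

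Choose a basis of the space of boundaries adapted to the filtration at integer levels. Proposition~\ref{p:based} then yields a bounded right inverse $s$ of $\partial$ on that space. The map $\pi=1-s\partial$ takes values in the cycles, and $\Pi(c)=[\pi c]$ defines a bounded chain map $\mathcal C\to\mathcal H$. The bounded map $\mathcal K=s(\pi-\iota\Pi)$ satisfies $\partial\mathcal K+\mathcal K\partial=1-\iota\Pi$.

We now apply the Dold-Kan correspondence. Let $U$ be the simplicial vector space spanned by the singular simplices of $\Omega$. Let $U'=\bigoplus_mU'_m$ be the simplicial vector space whose normalized complex is $\mathcal H$, with $U'_m$ corresponding to $u^m$. We get bounded simplicial maps $U\to U'\to U$, whose composition is homotopic to the identity through a bounded simplicial homotopy.

\emph{Step 2: $Z=\Omega\times\Omega$ has properties (A) and (B).} Here $r$ exchanges the factors, and the length is the sum of the two lengths. Filter $U\otimes U$ by the sum of the levels. Its part of level less than $a$ is spanned by the singular simplices of $Z_a$ that are small for the open cover $\{\Omega_s\times\Omega_t\,|\,s+t\leq a\}$, so it computes the homology of $Z_a$.

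The action of $R$ is free off the diagonal $Z^r$. Thus $\Hom^R_*(Z_a,Z_a^r)$ is computed by the span of the unordered pairs of distinct simplices with total level less than $a$. This span is the part of level less than $a$ of the exterior square $\bigwedge^2U$. Likewise, $\Hom^R_*(Z,Z_a)$ is computed by $\F[ER]\otimes_R(U\otimes U)$ modulo its part of level less than $a$, where $ER$ is a free contractible simplicial $R$-set.

Both constructions are functors of $U$, applied in each simplicial degree. They therefore preserve simplicial homotopies (compare \cite{Do}), and they preserve boundedness. By Step 1, for large $C$ the maps in (A) and (B) factor through the corresponding groups for $U'$, at a level that differs from $a$ by a constant.

The part of $\bigwedge^2U'$ of level less than $a$ is a quotient of the sum of the spaces $U'_m\otimes U'_{m'}$ with $c_m+c_{m'}<a$. The normalized complex of such a summand vanishes above degree $(m+m')d$, and $(m+m')d<a/\rho$ by \eqref{e:rho}. This proves (A).

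The quotient of $U'\otimes U'$ by its part of level less than $a$ is the sum of the spaces $U'_m\otimes U'_{m'}$ with $c_m+c_{m'}\geq a$. Such a summand has homology only in degree $(m+m')d$. By \eqref{e:rho}, $c_m\leq\mu\rho md+\mathrm{const}$ for all $m$. Hence the ordinary homology of the quotient, and with it the equivariant homology, vanishes in the degrees $j$ with $a>\mu\rho j+\mathrm{const}$. This proves (B).

\emph{Step 3: the free loop space of $D$ has properties (A) and (B).} Cover $D$ by finitely many open sets that are convex for an auxiliary metric which is a product near $\partial D$. Let $O$ and $O'$ be non-empty intersections of some of them, and let $Z(O,O')$ be the $R$-invariant open set of loops with $\gamma(0)\in O$ and $\gamma(\frac12)\in O'$. Such a loop is a pair of paths with the same endpoints, and $r$ exchanges the two paths.

The points of $O$ and of $O'$ can be joined to $q$ by continuously varying paths of bounded length. Attaching these paths gives an $R$-homotopy equivalence $Z(O,O')\to\Omega\times\Omega$. This map, its homotopy inverse and the two homotopies add only a bounded amount of length. Hence $Z(O,O')$ has properties (A) and (B).

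If two invariant open sets and their intersection have one of these properties, then so does their union. Indeed, in the Mayer-Vietoris sequence, one bounded increase of $a$ kills the image of a class under the connecting map. The class then comes from the two open sets, and a second bounded increase kills it. Step 3 follows by induction on the number of open sets.

\emph{Step 4: conclusion.} Let $B^D_j(a)$ be the analogue of $B_j(a)$ for $D$, defined with length sublevels, and let $Z$ be the free loop space of $D$. There is an exact sequence
\[\Hom^R_{j+1}(Z,Z_a)\to B^D_j(a)\to B^D_j(\infty)\to\Hom_j^R(Z,Z_a).\]
By (A) and (B), the middle map is zero for $a<\rho j-\mathrm{const}$, and is surjective for $a>\mu\rho j+\mathrm{const}$.

Consider a class in its kernel. If $\rho j>a+C$, the class dies by level $a+C$, by (A). Otherwise we apply (B) at the level $\max\{a,\mu\rho(j+1)+C+1\}$, which is at most $\mu a+\mathrm{const}$. In both cases the class dies by level $\mu a+\mathrm{const}$.

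Finally, the inclusion and $h_1$ induce maps $B_j^D(a)\to B_j(a)\to B_j^D(\mu a)$, which are isomorphisms for $a=\infty$. The homotopy $h_t$ shows that the composition $B_j(a)\to B_j^D(\mu a)\to B_j(\mu a)$ is the map induced by the inclusion of sublevel sets. This transfers the above estimates to $M$, with $\mu^2=\lambda$ in place of $\mu$.
\end{proof}

\section{Proofs of the Theorems}

\subsection{Proof of Theorem~\ref{t:sphere}}

Suppose that $M$ has only finitely many closed geodesics, so that Section~\ref{ss:iterates} applies. Fix an odd $l_0$ such that $j_0:=i_{l_0}-1>2n+1$, and set
\[B^>(a)=\bigoplus_{j>j_0}B^j(a),\qquad\Vis(a)=\mathrm{im}\big(B^>(\infty)\to B^>(a)\big).\]
By Lemma~\ref{l:morse}(i) and \eqref{e:triple}, the space $B^>(a)$ is finite dimensional for $a<\infty$, and it changes only when $a$ crosses a point of $\LL$. We study the function
\[T(a)=\dim B^>(a)-\dim\Vis(a),\qquad a\in(0,\infty).\]
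It is constant on each interval $(c,c']$ whose interior misses $\LL$.

\begin{claim}\label{c:bounded}
The function $T$ is bounded.
\end{claim}

\begin{proof}
Let $j>j_0$. By \eqref{e:bott}, only finitely many positive iterates have local homology in degree $j$ or $j+1$. The family $B_j(a)$ is thus a finite direct sum of interval modules, which we call bars. The number $T(a)$ counts the finite bars that contain $a$, over all degrees $j>j_0$. By Lemma~\ref{l:morse}(i) and \eqref{e:GM}, the number of bars that start in an interval of unit length is uniformly bounded. It is therefore enough to bound the length of the finite bars.

Set $s_i=\avind(\gamma_i)/L(\gamma_i)$. For a bar $(b,b']$ in degree $j$, Lemma~\ref{l:morse}(i) and \eqref{e:bott} give indices $i,i'$ with $s_i,s_{i'}>0$ and
\[|j-s_ib|\leq n,\qquad|j+1-s_{i'}b'|\leq n.\]
Choose $\lambda>1$ smaller than every ratio of the positive numbers $s_1,\dots,s_N$ that exceeds $1$. By Proposition~\ref{p:filling}(i), we have $b<b'\leq\lambda b+C$. For large $b$ this forces $s_i=s_{i'}$, and then $b'-b\leq(2n+1)/s_i$. Only finitely many bars remain.
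\end{proof}

Let $\mathcal O(a)\subset B^>(a)$ be spanned by the restrictions of the classes $w^s\res\,\beta_l$, with $l\geq l_0$ odd and $0\leq s<k$.

\begin{claim}\label{c:doubling}
For all $a>0$, we have $T(2a)\geq T(a)+\dim\ker\big(e:\mathcal O(2a)\to B^>(2a)\big)$.
\end{claim}

\begin{proof}
Consider the graded $\F[v]$-module $H=\Hom_G^*(X_{2a},M)$. Let $H'$ be the submodule generated by the elements of degree at most $j_0$, and set $\overline H=H/H'$. The quotient $\overline H/v\overline H$ is the part of $H/vH$ of degree above $j_0$. By \eqref{e:gysin}, it embeds in $B^>(2a)$, with cokernel the part of $\ker(v:H\to H)$ of degree above $j_0$. In particular $\overline H$ is finitely generated. It is thus the direct sum of $f$ free cyclic modules and $t$ torsion cyclic modules, for some integers $f$ and $t$.

The kernel of $v$ on $\overline H$ has dimension $t$, and its elements lift to the kernel of $v$ on $H$. Indeed, if $x$ has degree above $j_0$ and $vx\in H'$, then $vx=vy$ for some $y\in H'$, and $x-y$ is the desired lift. Therefore
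\begin{equation}\label{e:total}
\dim B^>(2a)\geq f+2t.
\end{equation}

Doubling of loops identifies $X_a$ with $X_{2a}^\tau$ as an $R$-space, so that
\[\Hom_G^*(X_{2a}^\tau,M)=B^*(a)\otimes\F[v].\]
By Lemma~\ref{l:morse}(iii), the restriction map from $H$ to this module is surjective in all large degrees. It sends $H'$ into $\bigoplus_{j\leq j_0}B^j(a)\otimes\F[v]$. It therefore induces a map $\overline H\to B^>(a)\otimes\F[v]$ whose cokernel is torsion.

Let $I\subset\overline H$ be the image of $\Hom_G^*(\Lambda,M)$. The restriction of a global class factors through $\Hom_G^*(\Lambda^\tau,M)=B^*(\infty)\otimes\F[v]$. Hence $I$ is mapped into $\Vis(a)\otimes\F[v]$, and
\begin{equation}\label{e:rank}
f-\rank(I)\geq T(a).
\end{equation}
The torsion submodule of $I$ is generated by at most $t$ elements. Consequently, the image of $I$ in $\overline H/v\overline H\subset B^>(2a)$ has dimension at most $\rank(I)+t$.

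We now use Proposition~\ref{p:round}. For odd $l<l_0$, the classes listed in its point (i) have degree at most $i_{l_0-2}+2k-1=i_{l_0}-2k+3\leq j_0$. Its points (i) and (ii) then show that $\Vis(2a)$ is spanned by the image of $I$ together with $e\,\mathcal O(2a)$. Thus
\begin{equation}\label{e:visible}
\dim\Vis(2a)\leq\rank(I)+t+\dim\big(e\,\mathcal O(2a)\big).
\end{equation}
By its point (iii), $\mathcal O(2a)$ lies in the image of the torsion submodule of $\overline H$, so $\dim\mathcal O(2a)\leq t$. Combining this with \eqref{e:total}, \eqref{e:rank} and \eqref{e:visible}, we obtain
\[T(2a)\geq T(a)+t-\dim\big(e\,\mathcal O(2a)\big)\geq T(a)+\dim\mathcal O(2a)-\dim\big(e\,\mathcal O(2a)\big).\qedhere\]
\end{proof}

By Claim~\ref{c:bounded}, the integer-valued function $T$ equals its maximum on some interval $(a_0,a_1)$ with $0<a_0<a_1$. By Claim~\ref{c:doubling}, it equals its maximum on every interval $J_i=(2^ia_0,2^ia_1)$, and
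\begin{equation}\label{e:injective}
e\text{ is injective on }\mathcal O(b)\text{ for all }b\in J_i\text{ and }i\geq1.
\end{equation}

Choose $\lambda>1$ with $\lambda^2<a_1/a_0$, and let $\rho$ and $C$ be given by Proposition~\ref{p:filling}. The degrees $i_l$ with $l$ odd form an arithmetic progression. Hence, for $i$ large, there is an odd $l\geq l_0$ such that
\[\big[\rho\,i_l/\lambda-C,\ \lambda\rho\,i_l+C\big]\subset J_i.\]
By Proposition~\ref{p:filling}(ii), the non-zero class $\res\,\beta_l$ restricts to zero on the sublevel sets below this interval, and to a non-zero class on those above it. We can therefore find $a<b$ in $J_i\setminus\LL$, with at most one point of $\LL$ between them, such that the restriction $x\in\mathcal O(b)$ of $\res\,\beta_l$ is non-zero but vanishes in $B^>(a)$.

By \eqref{e:triple}, the class $x$ comes from the dual of $B_{i_l}(a,b)$. Lemma~\ref{l:morse}(ii) then gives $e\,x=0$. This contradicts \eqref{e:injective}, and Theorem~\ref{t:sphere} follows.

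\subsection{Proof of Theorem~\ref{t:three}}

The hypotheses pass to finite covers, and it suffices to find infinitely many closed geodesics in one such cover. The manifold $M$ is a closed 3-manifold with $m\geq1$ points removed, and a connected cover of degree $\delta$ has $m\delta$ ends.

Suppose first that some finite cover $\widehat M$ has at least three ends. Choose two disjoint properly embedded lines, radial near infinity, that join the third end to the first and to the second. Collapsing the complement of their tubular neighborhoods gives a map $\widehat M\to S^2\vee S^2$. Far cross-sections of the first two ends, joined by an arc, give a map $S^2\vee S^2\to\widehat M$. The composition of the two maps is an isomorphism on integral homology, so $S^2\vee S^2$ is a homotopy retract of $\widehat M$. The free loop space of $S^2\vee S^2$ has finite but unbounded rational Betti numbers \cite{VS}. The Betti numbers of the free loop space of $\widehat M$ are therefore unbounded in degrees above $3$, and \cite[Theorem~1.2]{AM} applies.

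Suppose now that no finite cover has three or more ends. The group $\pi_1(M)$ is residually finite, by \cite{He} and geometrization. It must therefore be finite, with $m\,|\pi_1(M)|\leq2$. By the Poincar\'e conjecture \cite{MT}, the universal cover of $M$ is $S^3$ with $m\,|\pi_1(M)|$ points removed. If this number were one, $M$ would be diffeomorphic to $\R^3$. So it is two, the universal cover is $\R\times S^2$, and Theorem~\ref{t:sphere} applies.

\subsection{Proof of Corollary~\ref{c:light}}

By Fermat's principle, the traces of the light rays are the geodesics of the complete metric $g=u^{-2}h$ on the interior of $N$. On the Euclidean ends, $g$ is flaring and its curvature tends to zero. Near a component $\Sigma$ of $\partial N$, let $x$ be the $h$-distance from $\Sigma$, let $\kappa=|\diff u|$ on $\Sigma$, and set $s=-\kappa^{-1}\log x$. As $s\to\infty$, the ratio of $g$ to
\[\diff s^2+\kappa^{-2}\exp(2\kappa s)\,h|_\Sigma\]
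tends to $1$, and the sectional curvature of $g$ tends to $-\kappa^2$. Thus $g$ has flaring spherical ends and no close conjugate points at infinity. There are at least two ends, so Theorem~\ref{t:three} applies.

\end{document}
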